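# Leaf Power Recognition for Arbitrary Distance Rules and Hosts of Bounded Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a set $S\subseteq\{2,\dots,k\}$, the $S$-leaf power of a tree joins two leaves when their distance belongs to $S$. Special cases are the $k$-leaf powers, the exact $k$-leaf powers, and the pairwise compatibility graphs with given integer thresholds. Polynomial-time recognition for every fixed $k$ was known only for the first of these. We obtain it for every $S$, as an instance of a general theorem. Fix $w$ and a Boolean combination $\varphi(x,y)$ of existential first-order formulas. Then one can decide in polynomial time whether a given graph is an induced subgraph of the graph that $\varphi$ defines in some vertex-colored graph of treewidth at most $w$. For $S$-leaf powers, a second algorithm runs in time $f(k)n^{O(k)}$. Both results are tight. One quantifier alternation makes the general problem NP-hard. Recognizing exact $k$-leaf powers is W[1]-hard and, under the Exponential Time Hypothesis, has no $f(k)n^{o(k)}$ algorithm, even on graphs of pathwidth at most ten.

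**Keywords:** leaf power, exact leaf power, pairwise compatibility graph, first-order interpretation, tree decomposition, dynamic programming

## 1 Introduction

A graph is a *$k$-leaf power* if its vertices can be made the leaves of a tree so that its edges are the pairs at distance at most $k$. Nishimura, Ragde and Thilikos [17] proposed these graphs as a model for inferring an evolutionary tree from coarse comparisons between species. Other kinds of comparison give other classes. In an *exact $k$-leaf power* the edges are the pairs at distance exactly $k$ [4]. In a *pairwise compatibility graph* they are the pairs whose distance lies in an interval [13], or in one of several intervals [1]. The tree can also be replaced by a tree-like network, to allow for hybridization.

In each case, recognition asks for a structure whose vertices and edges are mostly missing from the input. Eppstein and Havvaei [9] dealt with this for $k$-leaf powers by locating the tree inside a product of the input with a cycle. This made recognition fixed-parameter tractable in $k$ and the degeneracy together. Lafond [14] then gave a polynomial-time algorithm for every fixed $k$, and suggested that his techniques might extend to pairwise compatibility graphs.

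Both algorithms use the fact that leaves that are close in the tree are adjacent in the graph. Other distance rules lose this property. Their graphs need not be chordal, and distant parts of the graph may be forced to run side by side in the tree.

### 1.1 New Results

We show that recognition takes polynomial time for every fixed finite set of distances. More generally, the hidden structure may be any vertex-colored graph of treewidth at most $w$, and adjacency may be given by any Boolean combination of existential first-order formulas (Theorem 9). The algorithm decides membership for the given width and formula, with neither relaxed. It makes no assumption about its input graph.

For trees and a distance set $S\subseteq\{2,\dots,k\}$, a second algorithm takes time $f(k)n^{2\mu+O(1)}$, where $\mu<k$ depends only on $S$ (Theorem 13). For an interval $S=\{a,\dots,b\}$ the exponent is $O(b/(b-a+1))$.

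Two lower bounds complement these algorithms. For exact leaf powers, an exponent linear in $k$ is necessary under the Exponential Time Hypothesis, even on graphs of constant pathwidth (Theorem 17). In particular, the theorem of Eppstein and Havvaei does not extend to exact leaf powers unless FPT = W[1]. With one quantifier alternation, the general problem becomes NP-hard already for $w=1$ (Theorem 18).

The general algorithm has three ingredients:

- If the graph has few cuts of low rank, dynamic programming over all these cuts finds the hidden structure.
- Otherwise, the graph contains a *bundle*: many disjoint pieces that attach to the rest of the graph in a uniform way.
- In any representation, many pieces of a large bundle are far apart once a few vertices are removed. Another piece can then be attached at those vertices, so some piece can be deleted without changing the answer.

### 1.2 Related Work

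The following recognition results are closest to ours.

- Lafond [14] recognizes $k$-leaf powers in time $n^{g(k)}$, where $g$ is a tower function.
- Brandstädt, Le and Rautenbach [4] recognize exact $3$- and $4$-leaf powers in linear time. Li and Long [16] recently studied exact leaf powers within special graph families. We know of no earlier polynomial-time algorithm for any $k\ge5$.
- Pairwise compatibility graphs of weighted stars can be recognized in polynomial time [21].
- When the thresholds are unbounded, recognizing leaf powers and pairwise compatibility graphs is NP-complete [8].
- Gajarský et al. [11] reverse first-order interpretations of bounded-degree graphs approximately, allowing the degree bound and the formula to change. They also show that exact reversal is NP-hard in that setting.

Several of our ideas have earlier sources. Deleting one of many pieces that have the same partial solutions is Lafond's strategy, and Lemma 10 follows his choice of a deepest node of high degree. The description of low-rank cuts by directed reachability is taken from Bojańczyk et al. [3]. Dynamic programming over all small cuts goes back to Saxe [20] and Lautemann [15]. Our main lower bound passes through directed bandwidth. It is modeled on hardness proofs for bandwidth [2, 7], and uses the repetition argument of Lokshtanov, Marx and Saurabh [18].

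### 1.3 Organization

Section 2 collects definitions and background. Section 3 shows how to find bundles, and Section 4 shows when a piece can be deleted. Section 5 gives the general algorithm and Section 6 the faster algorithm for trees. The lower bounds are in Section 7, and Section 8 lists open problems.

## 2 Preliminaries

### 2.1 Definitions

The input is a simple graph $G=(V,E)$ with $n$ vertices, and $N(x)$ is the neighborhood of $x$ in $G$. Let $S\subseteq\{2,\dots,k\}$. An *$S$-leaf root* of $G$ is a tree $T$ with leaf set $V$ such that $uv\in E$ exactly when $d_T(u,v)\in S$. If one exists, $G$ is an *$S$-leaf power*. Positive integer edge weights give the same class, by subdivision. The class is closed under induced subgraphs and disjoint unions. A *branch* at a node $a$ of $T$ is a component of $T-a$.

Let $\mu=\mu(S)$ be the largest $m$ for which there are positive integers $i_1,\dots,i_m,j_1,\dots,j_m$ such that $i_r+j_s\in S$ exactly when $r=s$.

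**Lemma 1.** *We have $\mu(S)<k$. If $S=\{a,\dots,b\}$, then $\mu(S)\le2\lceil b/(b-a+2)\rceil$.*

*Proof.* The numbers $i_r$ are distinct and less than $\max S$. Sort them in increasing order. For an interval, we must have $i_{r+2}+j_{r+1}>b$ and $i_r+j_{r+1}<a$. Hence $i_{r+2}-i_r\ge b-a+2$. ∎

### 2.2 Graph Parameters

We use the standard notions of treewidth, pathwidth and nice tree decompositions. Write $E[X,Y]$ for the submatrix of the adjacency matrix over $\mathrm{GF}(2)$ with rows $X$ and columns $Y$. The *cut-rank* of $X$ in $G[C]$ is the rank of $E[X,C\setminus X]$. A graph has *rank-width* at most $k$ if its vertices are the leaves of a subcubic tree in which each edge defines a cut of rank at most $k$.

Section 6 uses two known algorithms. In time $f(k)n^{O(1)}$, one can either conclude that the rank-width exceeds $k$ or find a clique-width expression of width $2^{O(k)}$ [19]. Given such an expression and a monadic second-order formula over vertex sets (an $\mathrm{MSO}_1$ formula), one can find sets satisfying the formula, if there are any, in fixed-parameter time with respect to the width and the formula [6]. Throughout, $f$ stands for some computable function.

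### 2.3 Existential Types

An *existential* formula consists of existential quantifiers followed by a quantifier-free formula about equality, adjacency and vertex colors. Until the end of Section 5, fix an integer $w$, a finite set of colors, and a Boolean combination $\varphi(x,y)$ of existential formulas with at most $q$ quantifiers each.

A *host* is a vertex-colored graph of treewidth at most $w$. A host $H$ *represents* $G$ if $V\subseteq V(H)$ and, for all distinct $u,v\in V$,
$$uv\in E\iff H\models\varphi(u,v).$$
Distance at most $i$ is an existential condition, and degree at most $i$ is the negation of one. Thus $\varphi$ can express that two vertices are leaves whose distance lies in $S$.

The *atomic type* of a tuple lists the equalities, adjacencies and colors among its entries. The *type* $\operatorname{tp}(H,\bar a)$ is the set of atomic types of tuples $\bar a\bar b$, where $\bar b$ consists of at most $q$ vertices of $H$, called *witnesses*. The type of a pair determines whether $\varphi$ holds for it in either order. There are finitely many types of each length. Let $\lambda$ bound the number of types of tuples of length at most $w+2$.

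If a tuple $\bar z$ has the same atomic type in $H_1$ and $H_2$, let $H_1\oplus H_2$ be their disjoint union with the two copies of $\bar z$ identified.

**Lemma 2.** *For tuples $\bar a_i$ in $H_i$, the type $\operatorname{tp}(H_1\oplus H_2,\bar z\bar a_1\bar a_2)$ can be computed from $\operatorname{tp}(H_1,\bar z\bar a_1)$ and $\operatorname{tp}(H_2,\bar z\bar a_2)$.*

*Proof.* Divide the witnesses between the two sides in every possible way. Outside $\bar z$, vertices on different sides are distinct and nonadjacent. ∎

We call $\operatorname{tp}(H_1,\bar zx)$ the *label* of $x$ in $H_1$. When $|\bar z|\le w+1$, there are at most $\lambda$ labels.

## 3 Finding Bundles

Consider disjoint nonempty subsets of $V$, called *pieces*, and sets $N_1,\dots,N_\kappa\subseteq V$, called *templates*. Give each vertex $x$ of each piece a *kind* $c(x)\in\{1,\dots,\kappa\}$. For such an $x$ and any $y\ne x$, the ordered pair $(x,y)$ is *irregular* if $y$ belongs to exactly one of $N(x)$ and $N_{c(x)}$. These data form a *bundle of order $\kappa$* if:

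1. The two vertices of every irregular pair lie in the same piece.
2. Each piece is connected by its irregular pairs, viewed as undirected edges.

If Property 1 holds, we can obtain Property 2 by replacing each piece with any one of its components under irregular pairs. If we delete a piece from the graph and from the templates, the other pieces remain a bundle. Property 1 has the following consequence.

(∗) If $(x,y)$ is irregular, and $x'$ lies in another piece and has the same kind as $x$, then $y$ is adjacent to exactly one of $x$ and $x'$.

**Lemma 3.** *Fix $M$. Suppose that the vertices of $C\subseteq V$ have at most $\lambda$ distinct neighborhoods in $V\setminus C$. In polynomial time we can either list all sets of cut-rank at most $\lambda$ in $G[C]$, or find a bundle of $G$ of order $\lambda4^\lambda$ with $M$ pieces, all inside $C$.*

*Proof.* Consider all disjoint $A,B\subseteq C$ with $|A|=|B|\le\lambda$ for which $E[A,B]$ is invertible, including $A=B=\emptyset$. Define
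$$p(x,y)=E[x,B]\,E[A,B]^{-1}E[A,y].$$
Let $\Gamma_{A,B}$ be the digraph on $C$ with an arc $x\to y$ whenever $x\ne y$ and $E[x,y]\ne p(x,y)$.

Suppose that $X$ has cut-rank at most $\lambda$. Choose a largest invertible submatrix $E[A,B]$ of $E[X,C\setminus X]$. Then $p$ agrees with $E$ on $X\times(C\setminus X)$, so no arc of $\Gamma_{A,B}$ leaves $X$. Thus $X$ is the set of vertices reachable from some set of pairwise unreachable vertices. If none of the digraphs has $M$ pairwise unreachable vertices, this gives $O(n^{2\lambda+M})$ candidates for $X$, and we test each one.

Otherwise, take $M$ pairwise unreachable vertices in some $\Gamma_{A,B}$, and use their strong components as pieces. Let $Y$ consist of the vertices that are reachable from a piece and belong to no piece. No arc joins two different pieces, and no arc goes from $Y$ to a piece. So, for $x$ in a piece and $y\in C$ outside that piece,
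$$E[x,y]=\begin{cases}p(y,x)&\text{if }y\in Y,\\ p(x,y)&\text{otherwise.}\end{cases}$$
Let the kind of $x$ be the pair $(N(x)\cap(A\cup B),\,N(x)\setminus C)$. The right-hand side above depends only on $y$ and this kind. Use it to define the template within $C$, and use $N(x)\setminus C$ outside $C$. Property 1 holds, and we shrink the pieces to obtain Property 2. ∎

## 4 Deleting a Piece of a Bundle

A *boundaried host* $(W,\bar z)$ is a host with a tuple of distinct vertices that lie in one bag of a tree decomposition of width at most $w$. We write $Z$ for the set of these vertices. Gluing two boundaried hosts along their boundaries gives a boundaried host.

Let $C\subseteq V$ be a set whose vertices have kinds, and let $X\subseteq C$. A *placement* of $X$ is a boundaried host $(W,\bar z)$ with $X\subseteq V(W)\setminus Z$. Its *record* consists of:

- the type $\operatorname{tp}(W,\bar z)$;
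- the set of triples $\bigl(\operatorname{tp}(W,\bar zx),\,c(x),\,N(x)\cap(C\setminus X)\bigr)$ for $x\in X$;
- the set of pairs $\bigl(\operatorname{tp}(W,\bar zxy),\,E[x,y]\bigr)$ for distinct $x,y\in X$.

The record is *consistent* if no type occurs in the last set with both adjacency values. The *profile* of $C$ is the set of consistent records of placements of $X=C$. In these records the neighborhoods are empty. Hence the number of possible profiles is bounded in terms of the number of kinds.

We first describe how a large bundle sits in a host.

**Lemma 4.** *For all $\kappa$ and $L$ there is a number $M(\kappa,L)$ with the following property. Suppose that $H$ represents $G$, and that $G$ has a bundle of order $\kappa$ with $M(\kappa,L)$ pieces. Then there are a boundary $\bar z$ for $H$, a partition of $V(H)\setminus Z$ into layers $K_0,K_1,\dots$, and pieces $C_1,\dots,C_L$ such that:*

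1. *Each edge of $H-Z$ lies within a layer or joins consecutive layers.*
2. *Each $C_j$ lies in a single layer $K_{i_j}$, and the indices $i_j$ differ pairwise by at least $4q+9$.*
3. *Let $W_j$ be the subgraph of $H$ induced by $Z$ and the layers $K_i$ with $|i-i_j|\le2q+3$. The placements $(W_j,\bar z)$ of the pieces $C_j$ all have the same record.*

*Proof.* Take a rooted binary tree decomposition of $H$ of width at most $w$. For a node $a$, let $V_a$ be the set of vertices that appear only in bags at or below $a$. Let $A_a$ be the set of neighbors of $V_a$ in $H-V_a$. This set lies in the bag of $a$, and $H$ is obtained by gluing $H[V_a\cup A_a]$ and $H-V_a$ along it.

Say that $a$ *splits* a piece that has vertices both inside and outside $V_a$. Such a piece has an irregular pair $(x,y)$ with one vertex on each side. By Lemma 2 and (∗), the vertices $x$ of two split pieces cannot agree in side, kind and label. So $a$ splits at most $s=2\kappa\lambda$ pieces.

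Let $\nu(a)$ count the pieces inside $V_a$. Each such piece is counted by a child of $a$, is split by a child, or lies in the bag of $a$. Thus, unless $a$ is a leaf, it has a child $a'$ with
$$\nu(a')\ge(\nu(a)-2s-w-1)/2.$$
Follow such children from the root to a leaf, where $\nu\le w+1$. If the bundle is large enough, $\nu$ takes as many distinct values along this path as we wish. We can therefore select a long descending sequence $a_0,a_1,\dots,a_r$ along which $\nu$ drops by more than $s$ at every step. Each set $V_{a_{i-1}}\setminus V_{a_i}$ then contains a whole piece.

By the sunflower lemma [10], every sufficiently long sequence of sets of bounded size has a long subsequence whose pairwise intersections are all equal. So we may assume that $A_{a_i}\cap A_{a_j}=Z$ for all $i\ne j$. Put
$$K_0=V(H)\setminus(V_{a_0}\cup Z),\qquad K_i=V_{a_{i-1}}\setminus V_{a_i}\ \ (1\le i\le r),\qquad K_{r+1}=V_{a_r}.$$
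If $u\in K_i$ had a neighbor in $K_j$ with $j\ge i+2$, then $u$ would lie in $A_{a_i}\cap A_{a_{i+1}}=Z$. This proves the first property. Take a piece from every $(4q+9)$th layer among $K_1,\dots,K_r$. The number of records is bounded, so for large $r$ some $L$ of these pieces have the same record. ∎

We call the graphs $W_j$ *windows*. At least two unused layers separate any two windows. Hence a vertex outside $Z$ lies in, or has a neighbor in, at most one of the graphs $W_j-Z$. The next lemma shows that $\varphi$ cannot detect an additional window.

**Lemma 5.** *In Lemma 4, let $L\ge q+3$. Let $(W,\bar z)$ be a boundaried host of the same type as the windows, and put $H'=H\oplus W$. Let $\bar x$ be a tuple in $C_j$, and let $\bar x'$ be a tuple in $W$ with $\operatorname{tp}(W,\bar z\bar x')=\operatorname{tp}(W_j,\bar z\bar x)$. Let $\bar y$ be a tuple in $H$ with no entry in $W_j-Z$. If $|\bar x|+|\bar y|=2$, then*
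$$\operatorname{tp}(H',\bar x'\bar y)=\operatorname{tp}(H,\bar x\bar y).$$

*Proof.* Choose at most $q$ witnesses in one of the two graphs. Consider the subgraph induced by the witnesses and the given pair, with $Z$ removed, and call its components *clusters*. Together they have at most $q+2$ vertices. It suffices to find copies of the clusters in the other graph that are pairwise disjoint and nonadjacent. The copies must preserve atomic types together with $\bar z$, match $\bar x$ with $\bar x'$, and fix $\bar y$.

Suppose first that the witnesses are in $H$. The clusters that meet $\bar x$ lie within $q+1$ layers of $K_{i_j}$. They therefore lie in $W_j-Z$ and avoid $\bar y$. By the equality of types, their union has a copy in $W$ at $\bar x'$. Leave all other clusters in place.

Now suppose that the witnesses are in $H'$. The clusters that meet $\bar x'$ lie in $W-Z$. Their union has a copy in $W_j$ at $\bar x$, and this copy lies within $q+1$ layers of $K_{i_j}$.

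Call a remaining cluster *mobile* if it lies inside $W-Z$ or inside $W_j-Z$. Leave the non-mobile clusters in place. Each has a vertex at least $2q+4$ layers from $K_{i_j}$, so all its vertices are at least $q+3$ layers from $K_{i_j}$. It is thus disjoint from and nonadjacent to the copy already made.

A mobile cluster consists only of witnesses, so it has a copy in every window. Each vertex left in place outside $Z$ rules out at most one window. Since $L-1\ge q+2$, each mobile cluster can be given its own window, other than $W_j$, that is not ruled out. ∎

This has two consequences. The first keeps the order of a bundle from growing when we look for bundles inside pieces.

**Lemma 6.** *Let $L\ge q+3$. If $G$ is represented by a host, then every bundle of order $\kappa$ with $M(\kappa,L)$ pieces has $L$ pieces that together use at most $\lambda$ distinct templates.*

*Proof.* Take the pieces given by Lemma 4. Suppose that their common record contains the same label with kinds $c$ and $c'$. Given $y\in V$, choose $j$ with $y\notin W_j-Z$. Choose $x,x'\in C_j$ with this label and these kinds. Apply Lemma 5 with $W$ a copy of $W_j$. Both $\operatorname{tp}(H,xy)$ and $\operatorname{tp}(H,x'y)$ equal the type in $H'$ of the copy of $x$ followed by $y$. So $xy\in E$ exactly when $x'y\in E$. As $y\notin C_j$, this means that $y\in N_c$ exactly when $y\in N_{c'}$. Hence the label determines the template. ∎

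**Lemma 7.** *Suppose that a bundle of order $\kappa$ has $M(\kappa,q+3)+1$ pieces with the same profile, and let $C_0$ be one of them. Then $G$ is represented by a host if and only if $G-C_0$ is.*

*Proof.* A host that represents $G$ also represents $G-C_0$. Conversely, let $H$ represent $G-C_0$, and apply Lemma 4 to the other pieces with $L=q+3$.

By Lemma 5, applied with a copy of $W_j$, two pairs in $C_j$ that have the same type in $(W_j,\bar z)$ have the same type in $H$. So the common record of the windows is consistent. It belongs to the profile of $C_j$, and hence to that of $C_0$. Let $(W,\bar z)$ be a placement of $C_0$ with this record. We check that the host $H'=H\oplus W$ represents $G$.

- Let $u,v\notin C_0$. Choose $j$ so that neither is in $W_j-Z$. By Lemma 5 with $\bar x$ empty, the pair has the same type in $H'$ as in $H$.
- Let $u,v\in C_0$. The record gives a pair in $C_1$ with the same type in its placement and the same adjacency in $G$. By Lemma 5, the type of that pair in $H$ is $\operatorname{tp}(H',uv)$.
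- Let $u\in C_0$ and $v\notin C_0$. Choose $j$ with $v\notin W_j-Z$, and $x\in C_j$ with the label and kind of $u$. By Lemma 5, $\operatorname{tp}(H',uv)=\operatorname{tp}(H,xv)$. Also, $xv\in E$ and $uv\in E$ are both equivalent to $v\in N_{c(u)}$. ∎

## 5 Polynomial-Time Recognition

To use Lemma 7 we must compute profiles.

**Lemma 8.** *Fix the number of kinds. Given $C\subseteq V$ and the list of all sets of cut-rank at most $\lambda$ in $G[C]$, we can compute the profile of $C$ in time polynomial in $n$ and the length of the list.*

*Proof.* By following a nice tree decomposition, every placement can be built from the empty graph by these operations:

- *Introduce* a boundary vertex whose neighbors all lie in the boundary, keeping the boundary size at most $w+1$.
- *Reorder* the boundary.
- *Forget* a boundary vertex. It either remains unnamed, or becomes a vertex of $C\setminus X$ and is added to $X$.
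- *Join* placements of disjoint sets $X_1$ and $X_2$ by gluing along their boundaries.

Conversely, these operations produce only placements.

The new record can always be computed from $G$, the sets involved and the old records. For types this follows from Lemma 2, or by dropping and reordering coordinates. When a forgotten vertex is named, its adjacency to $x\in X$ is given by the stored neighborhood of $x$. In a join, the adjacency of $x\in X_1$ and $y\in X_2$ is determined by their two stored neighborhoods, because replacing either vertex by another with the same stored neighborhood preserves it.

Compute all pairs consisting of a set $X$ and a record that can be obtained by these operations using only sets in the list. A listed set has at most $2^\lambda$ distinct outside neighborhoods, so it has a bounded number of records. The computation therefore takes polynomial time.

It remains to show that every consistent record of $C$ is found. Consider a placement $(W,\bar z)$ with this record, and an intermediate placement of a set $X$ in its construction. Suppose that $x,x'\in X$ have the same label in the intermediate placement. By Lemma 2,
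$$\operatorname{tp}(W,\bar zxy)=\operatorname{tp}(W,\bar zx'y)\qquad\text{for all }y\in C\setminus X.$$
By consistency, $x$ and $x'$ have the same neighbors in $C\setminus X$. So $X$ has cut-rank at most $\lambda$ and is in the list. ∎

We can now prove the general theorem.

**Theorem 9.** *Fix $w$ and a Boolean combination $\varphi(x,y)$ of existential first-order formulas. One can decide in polynomial time whether a given graph is represented, under $\varphi$, by a vertex-colored graph of treewidth at most $w$.*

*Proof.* Choose $m\ge q+3$ so that, among any $m$ pieces of a bundle of order $\lambda$, some $M(\lambda,q+3)+1$ have the same profile. We use Lemma 3 with $M=M(\lambda4^\lambda,m)$.

First apply it to $C=V$. If it returns a list, compute the profile of $V$ with a single kind. Accept exactly when the profile contains a record with empty boundary in which every stored adjacency value agrees with the value of $\varphi$ on the corresponding type.

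Otherwise we have a bundle with $M$ pieces. Search for $m$ of them that use at most $\lambda$ distinct templates. If there are none, reject, which is correct by Lemma 6. If there are, they form a bundle of order $\lambda$ after we merge kinds with equal templates.

Each of these $m$ pieces satisfies the hypothesis of Lemma 3, so we apply that lemma to each. If it returns a bundle inside some piece, repeat the preceding paragraph with that bundle. The set in which we search becomes strictly smaller each time. After at most $n$ repetitions we have either rejected, or found a bundle of order $\lambda$ with a list for each of its $m$ pieces.

Compute their profiles by Lemma 8, delete a piece by Lemma 7, and start again on the smaller graph. There are at most $n$ deletions. ∎

## 6 A Faster Algorithm for Trees

We now consider $S$-leaf powers, with $S\subseteq\{2,\dots,k\}$ given in the input. Here the pieces can be chosen to have bounded degree, which reduces the exponent.

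### 6.1 Bundles in a Leaf Root

The *depth* of a leaf $x$ from a node $a$ is $\min(d(a,x),k+1)$. The depths of two leaves in different branches at $a$ determine whether their distance is in $S$. Replacing high-degree nodes by binary trees now shows that $S$-leaf powers have rank-width at most $k$.

All bundles in this section have order $k+1$. A bundle is *anchored* if some vertex outside its pieces has a neighbor in every piece. A *model* of $C\subseteq V$ is a rooted tree whose non-root leaves are the vertices of $C$, and in which two of them are adjacent in $G$ exactly when their distance is in $S$. Its *signature* is the set of pairs (kind, depth from the root) that occur among these leaves. The *depth profile* of $C$ is the set of signatures of its models. Put
$$s=2^{(k+1)^2},\qquad R=s+2(k+1)^2,\qquad m=2^s(R^k+2),$$
$$\Delta=(k+1)(m+1),\qquad D=(\Delta+1)^{k+1}.$$
There are at most $s$ signatures. Call $C$ *thin* if $G[C]$ has maximum degree at most $D$ and at most $D$ components.

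**Lemma 10.** *If $G$ is a connected $S$-leaf power, then either $V$ is thin or $G$ has an anchored bundle of $m$ thin pieces.*

*Proof.* We may assume $n\ge3$. Root an $S$-leaf root at an inner node. If no node has more than $\Delta$ children, then $V$ is thin. Otherwise let $a$ be a deepest node with more than $\Delta$ children. Use depths from $a$ as kinds, and put $N_i=\{y\in V:i+d(a,y)\in S\}$. The leaf sets $X_j$ below the children of $a$ satisfy Property 1 of bundles.

Since $G$ is connected, each $X_j$ has a vertex $x_j$ with a neighbor outside $X_j$. Some $m+1$ of these vertices have the same kind $i$, and $N_i$ contains some vertex $z$. Keep $m$ of the corresponding sets that do not contain $z$. Replace each by the component $C_j$ of $x_j$ under irregular pairs. The result is a bundle anchored at $z$.

By the choice of $a$, the graph $G[X_j]$ has maximum degree at most $D$, and at most $D$ of its vertices have depth at most $k$. Every component of $G[C_j]$ has a vertex with a neighbor outside $C_j$. That vertex has a nonempty template, so its depth is at most $k$. Hence $C_j$ is thin. ∎

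**Lemma 11.** *Suppose that an anchored bundle has $R^k+2$ pieces with the same depth profile, and let $C_0$ be one of them. Then $G$ is an $S$-leaf power if and only if $G-C_0$ is.*

*Proof.* Only one direction needs proof. Let $T$ be an $S$-leaf root of $G-C_0$, rooted at the anchor. Choose a neighbor of the anchor in each of the other $R^k+1$ pieces. These leaves are within distance $k$ of the root. So some inner node $a$ has more than $R$ branches that contain chosen leaves.

We claim that at most $2(k+1)^2$ pieces meet more than one branch at $a$. Each such piece has an irregular pair $(x,y)$ in different branches. If the claim fails, there are three such pairs $(x_i,y_i)$, from different pieces, in which $x_1,x_2,x_3$ agree in kind and in depth from $a$. By (∗), $x_i$ and $y_j$ lie in the same branch whenever $i\ne j$. Then $x_1,y_2,x_3,y_1$ all lie in one branch, a contradiction.

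Thus more than $s$ pieces lie entirely in pairwise different branches. Two of them, $C_1$ and $C_2$, have the same signature with $a$ as root. Take a model of $C_0$ with this signature and identify its root with $a$.

Only pairs with $x\in C_0$ and $y\notin C_0$ need checking. One of the two branches, say that of $C_1$, does not contain $y$. Choose $x'\in C_1$ with the kind and depth of $x$. Then
$$d(x,y)\in S\iff d(x',y)\in S\iff y\in N_{c(x)}\iff xy\in E.\qquad∎$$

### 6.2 Dynamic Programming and Analysis

**Lemma 12.** *The depth profile of a thin set $C$ can be computed in time $f(k)n^{2\mu+O(1)}$.*

*Proof.* Every model is built from single edges by adding a new root above the old one, or by identifying the roots of two models. Each intermediate leaf set $X$ consists of the leaves in some of the branches at one node of the final model.

Consider the edges between $X$ and $C\setminus X$. Vertices of $X$ with equal depth have the same neighbors across the cut, and those of depth $k+1$ have none. So at most $kD$ vertices of $X$ have such neighbors, and there are at most $kD^2$ cut edges. These edges form at most $\mu$ components: one edge from each component gives depths $i_r,j_r$ as in the definition of $\mu$.

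Each component is a connected subgraph of bounded size in a graph of bounded degree, so there are at most $f(k)n$ choices for it. The cut edges determine $X$ up to complementation within each of the at most $D$ components of $G[C]$. We can therefore list $f(k)n^\mu$ sets, each with at most $kD^2$ cut edges, that include every possible $X$.

For a model of a listed set $X$, store the set of triples (name, kind, depth) of its leaves. The name of $x$ is $x$ itself if it has a neighbor in $C\setminus X$, and is blank otherwise. There are at most $f(k)$ such states for each $X$.

Adding a root increases each depth, up to $k+1$. Models of two disjoint sets can be joined exactly when the following holds for each pair of triples, one from each state: the depths sum to a member of $S$ if and only if the names are adjacent vertices. The new state is the union of the old ones, with names blanked as needed. We close the states under these operations and read off the signatures for $X=C$. ∎

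**Theorem 13.** *Given $G$ and $S\subseteq\{2,\dots,k\}$, one can decide whether $G$ is an $S$-leaf power in time $f(k)n^{2\mu(S)+O(1)}$.*

*Proof.* Treat each component separately. If its vertex set is thin, use Lemma 12 to test whether it has a model.

Otherwise, compute a clique-width expression, rejecting if the rank-width is found to exceed $k$. An $\mathrm{MSO}_1$ formula depending only on $k$ states that given pieces, kinds and templates form an anchored bundle of $m$ thin pieces. So we can search for such a bundle in time $f(k)n^{O(1)}$. If there is none, reject, by Lemma 10.

If there is one, compute the depth profiles of its pieces. By the choice of $m$, some $R^k+2$ of them agree. Delete one of these pieces by Lemma 11 and repeat. There are at most $n$ deletions. ∎

Lemma 1 now gives the following bounds.

**Corollary 14.** *Exact $k$-leaf powers, and multi-interval pairwise compatibility graphs with integer weights and given thresholds at most $k$, can be recognized in time $f(k)n^{2k+O(1)}$. For a single interval $[a,b]$, time $f(b)n^{O(b/(b-a+1))}$ suffices.*

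In particular, the exponent is bounded whenever the interval has length at least a fixed fraction of $b$. Ordinary leaf powers are the extreme case, with $\mu=1$.

## 7 Lower Bounds

### 7.1 Exact Leaf Powers

Let $Q$ be a simple acyclic digraph with a unique source $s$ and a unique sink $t\ne s$. A *layout of stretch $\beta$* is an injection $\pi:V(Q)\to\mathbb Z$ with $0<\pi(v)-\pi(u)\le\beta$ for each arc $uv$.

Add a dummy arc entering $s$ and a dummy arc leaving $t$, each with no other endpoint. Let $G(Q)$ have the nodes and arcs as its vertices. For every node $v$, join $v$ to its incident arcs, and join every arc entering $v$ to every arc leaving $v$.

**Lemma 15.** *$G(Q)$ is an exact $(2\beta+2)$-leaf power if and only if $Q$ has a layout of stretch $\beta$.*

*Proof.* Put $r=\beta+1$. Given a layout, assign the interval $[2\pi(u),2\pi(v)]$ to each arc $uv$. Assign the single point $2\pi(v)$ to node $v$ and to any dummy arc at $v$. Take a path whose nodes are the integers from $2\pi(s)$ to $2\pi(t)$. For each interval with center $p$ and radius $\rho$, attach a leaf at $p$ by a new path of length $r-\rho\ge1$. Two leaves are then at distance
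$$2r+|p-p'|-\rho-\rho'.$$
This equals $2r$ exactly when one interval ends where the other begins, which is the adjacency relation of $G(Q)$.

Conversely, take a $\{2r\}$-leaf root of $G(Q)$. The leaves of a triangle lie at distance $r$ from one node, in three different branches, and this node is the midpoint of each pair. Each node $v$ forms a triangle with any entering arc and any leaving arc. These triangles are linked through shared edges, so they have a common center $c_v$.

The centers are distinct. If $c_u=c_v$ with $u\ne v$, then the leaf $u$ is adjacent to at least two vertices of a triangle at $v$. These must be its two arcs, which gives a directed cycle through $u$ and $v$.

For an arc $e=uv$, both $c_u$ and $c_v$ are at distance $r$ from the leaf $e$. Their distance is therefore even and at most $2r-2=2\beta$. Also, $c_u$ lies in the branch at $c_v$ that contains $e$, since otherwise its distance from $e$ would exceed $r$. The same holds with $u$ and $v$ exchanged.

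Consecutive arcs $uv$ and $vu'$ lie in different branches at $c_v$, so $c_v$ lies between $c_u$ and $c_{u'}$. Hence the centers along any directed path from $s$ to $t$ appear in order on the tree path from $c_s$ to $c_t$. Every node and arc of $Q$ is on such a directed path. So $\pi(v)=d(c_s,c_v)/2$ is a layout of stretch $\beta$. ∎

**Lemma 16.** *Given a graph $F$ and an integer $2\le h\le|V(F)|$, one can construct $Q$ in polynomial time so that $Q$ has a layout of stretch $h+4$ exactly when $F$ has an $h$-clique. Moreover, $G(Q)$ has pathwidth at most ten.*

*Proof.* Put $\beta=h+4$ and $\nu=|V(F)|$. Name the vertices of $F$ by the integers $6(i+2\nu i^2)$ for $1\le i\le\nu$, and let $\ell$ be the largest name. A nonzero difference of two names determines $i-j$, by reducing one sixth of it modulo $2\nu$, and then determines $i+j$. So it determines both names. Define
$$R_{0j}=V(F)\quad(1\le j\le h),\qquad R_{ij}=\{a'-a:aa'\in E(F)\}\quad(1\le i<j\le h).$$

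*Construction.* List the pairs $i<j$ from $\{0,\dots,h\}$, and repeat the list $(h+1)\ell+1$ times. Call each repetition a *round*, and let $\gamma$ be the total number of entries. Put
$$b_g=(h+1)\ell+6\ell g,\qquad K=2(h+1)\ell+6\ell(\gamma+1).$$
We use the following internally disjoint directed paths from $s$ to $t$:

- a *frame* with $K$ arcs;
- *strands* $0,\dots,h$, where strand $i$ has inner nodes $v_{i,1},\dots,v_{i,K+\ell}$;
- a *filler*, whose length is set below.

If entry $g$ is $(i,j)$, mark the index $b_g$ on strand $i$. On strand $j$, mark $b_g+\delta$ for every multiple $\delta$ of $3$ in $[-\ell,\ell]\setminus R_{ij}$. For each mark $p$ on a strand $i$, add a directed path of length two parallel to each of the three arcs from $v_{i,p}$ to $v_{i,p+3}$. The three new nodes are the *beads* of the mark.

Choose the length of the filler so that $Q$ has $K\beta+1$ nodes. There are at most $(2\ell+6)\gamma$ beads, so the filler has at least $K$ inner nodes.

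To bound the pathwidth, put $s$, $t$ and the two dummy arcs in every bag. Go through the paths one at a time. For each inner node $v$, make a bag that also contains $v$, the bead following it if there is one, and all arcs incident to these two. Each bag has at most eleven vertices.

*From a layout to a clique.* Assume $\pi(s)=0$. All nodes lie between $s$ and $t$, and the frame gives $\pi(t)\le K\beta$. By the node count, the frame occupies exactly the multiples of $\beta$. The other positions form $K$ *cells* of $h+3$ positions each.

An arc that skips a cell must join two frame nodes. So each strand and the filler has a node in every cell, and each cell has room for at most one bead.

The *lag* of $v_{i,p}$ is $p$ minus the number of its cell. Along each strand the lag is nondecreasing, from $0$ to $\ell$. It changes at most $(h+1)\ell$ times over all strands. Entry $g$ involves only indices in $[b_g-\ell,b_g+\ell+3]$, and these intervals are disjoint. Hence there is a round throughout which every strand $i$ has a constant lag $\sigma_i$.

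In this round, the beads of a mark $p$ on strand $i$ lie in cells $p-\sigma_i,\dots,p-\sigma_i+3$. Consider the entry $(i,j)$, and let $\delta$ be the multiple of $3$ nearest to $\sigma_j-\sigma_i$. If $\delta\notin R_{ij}$, the marks $b_g$ and $b_g+\delta$ put six beads into at most five cells, which is impossible. So $\sigma_j-\sigma_i$ is within $1$ of a member of $R_{ij}$.

Choose $a_j\in V(F)$ within $1$ of $\sigma_j-\sigma_0$. For $1\le i<j$, the difference $a_j-a_i$ is within $3$ of a member of $R_{ij}$. Both are multiples of $6$, so they are equal. By the choice of names, $a_ia_j\in E(F)$.

*From a clique to a layout.* Let $\sigma_1,\dots,\sigma_h$ be the names of the clique vertices, and let $\sigma_0=0$. Put the frame at the multiples of $\beta$. In every cell, give the first $h+1$ positions to the strands, in order, and the next one to the filler. Call the last position *spare*.

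Give strand $i$ an additional $\sigma_i$ spare positions among the first $(h+1)\ell$ cells, and $\ell-\sigma_i$ among the last $(h+1)\ell$ cells. In the cells between these two groups, its lag is $\sigma_i$. Place the beads of a mark $p$ on strand $i$ in the spare positions of cells $p-\sigma_i$, $p-\sigma_i+1$ and $p-\sigma_i+2$.

The numbers $p-\sigma_i$ are distinct multiples of $3$. Within an entry, this holds because $\sigma_j-\sigma_i\in R_{ij}$. For different entries, they lie in the disjoint intervals $[b_g-2\ell,b_g+\ell]$. So no position is used twice. Give all remaining spare positions to the filler; the node count makes this an exact fit. Every arc goes forward by at most $\beta$. ∎

Clique is W[1]-hard and, under the Exponential Time Hypothesis, has no $f(h)n^{o(h)}$ algorithm [5]. Lemmas 15 and 16 reduce it to exact leaf power recognition with $k=2h+10$. This proves the following.

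**Theorem 17.** *Recognizing exact $k$-leaf powers is W[1]-hard with parameter $k$, even on graphs of pathwidth at most ten. Under the Exponential Time Hypothesis, it cannot be done on these graphs in time $f(k)n^{o(k)}$.*

### 7.2 One Quantifier Alternation

**Theorem 18.** *There is a $\forall^*\exists^*$ formula $\varphi(x,y)$ for which it is NP-hard to decide whether a graph is represented by a vertex-colored forest.*

*Proof.* Use the colors *end*, *inner*, *wall* and *slot*. Call vertices of the first two colors *posts*. Let $\psi$ state that:

- all degrees are at most two;
- every edge joins a post to a non-post;
- there are at most two ends;
- every vertex that is not an end has two distinct neighbors.

Let $\varphi(x,y)$ state that $\psi$ holds and that $x,y$ are two posts with a common neighbor, two ends, two slots with a common neighbor, or a wall and one of its neighbors. This formula can be written in $\forall^*\exists^*$ form.

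A forest with more than two vertices that satisfies $\psi$ is a single path between the two ends. If there are at least three posts, $\varphi$ makes them into a cycle. Every edge of this cycle except one carries a wall or a slot. A wall is adjacent to both endpoints of its edge. A slot is adjacent only to slots on neighboring edges.

We reduce from bin packing with numbers written in unary, which is NP-hard [12]. Let there be $h$ bins of capacity $B$ and items of sizes $a_i$. By scaling, assume that $B$ and all $a_i$ are at least $3$. Build $G$ from a cycle with edges numbered $0,\dots,hB+1$. For each of the edges $0,B,\dots,hB$, add a vertex adjacent to both its endpoints. Add a disjoint path on $a_i-1$ vertices for each item.

In any representation, the long induced cycle of $G$ must be the cycle of all posts. The added triangle vertices must be walls, and the item paths must consist of slots. Every item path has at least two vertices, so it lies in one of the $h$ runs of $B-1$ edges between these walls. Two paths in the same run are separated by an unused edge. Hence the items in each run have total size at most $B$.

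Conversely, given a packing, let edge $hB+1$ join the two ends. Put walls on the edges $0,B,\dots,hB$ and slots on all remaining edges. Place the item paths of each bin in its run, with an unused slot between consecutive paths. This represents $G$. ∎

## 8 Conclusion

Every fixed finite distance rule has a polynomial-time recognition algorithm, whether the hidden graph is a tree or has bounded treewidth. The same holds for every Boolean combination of existential rules, and it fails with one quantifier alternation unless P = NP. For trees, the dependence of the exponent on the largest distance is linear, and this is optimal under the Exponential Time Hypothesis.

Our lower bound uses intervals consisting of a single even distance. We do not know whether recognition is W[1]-hard for every computable family of intervals $[a,b]$ in which $b/(b-a+1)$ is unbounded. The function $f$ in Theorem 13 also grows very quickly, and it remains open whether time $n^{O(k)}$ is possible with no additional factor.
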